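\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\skp}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A dual proof for ground states of wave equations]{A short dual proof of the existence of ground states for generalized nonlinear wave equations with infinite-dimensional kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note concerns a theorem of Mandel and Weth on time-periodic ground states of generalized nonlinear wave equations. The kernel of the wave operator may have infinite dimension, and the coefficient $q$ of the nonlinearity may be zero on open sets. We give a short proof under the original hypotheses. In place of a saddle point reduction, it maximizes a compact quadratic form over the unit ball of a subspace of $L^{p'}(q\,dx\,dt)$. The same framework yields the extension to general nonlinearities and the minimax formula for the ground state energy.
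\end{abstract}

\maketitle

\section{Introduction}

We are concerned with least energy solutions of the equation
\begin{equation}\label{eq:wave}
  \cA u+\partial_{tt}u=q(x,t)|u|^{p-2}u \qquad\text{on } X:=M\times\bS^1,
\end{equation}
where $2<p<\infty$ and $0\le q\in L^\infty(X)$. The model cases are the wave, Klein--Gordon and beam equations on a closed manifold $M$. Mandel and Weth \cite{MW} found ground states of \eqref{eq:wave} in the presence of two degeneracies at once: an infinite-dimensional kernel of $\cA+\partial_{tt}$ and a large zero set of $q$. Our aim is a simpler proof of their theorem.

We work in the setting of \cite{MW}. Thus $M$ is a compact metric space with a finite Borel measure, $X$ carries the product measure $d(x,t)$, and all functions are real-valued. The hypothesis on $\cA$ reads as follows.
\begin{itemize}
\item[(A)] The operator $\cA$ is selfadjoint in $L^2(M)$, its resolvent is compact, and:
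\begin{itemize}
\item[(A1)] $\cA$ is bounded from below.
\item[(A2)] For each nonempty open $U\subset M$, the form $\skp{\cA w}{w}_{L^2(M)}$ is unbounded from above on the set of $L^2$-normalized $w\in D(\cA)$ vanishing outside $U$.
\item[(A3)] If $w\in D(\cA)$ vanishes on an open set, then so does $\cA w$.
\end{itemize}
\end{itemize}
Choose orthonormal bases $(\zeta_k)_{k\ge0}$ of $L^2(M)$ and $(e_l)_{l\in\Z}$ of $L^2(\bS^1)$ with $\cA\zeta_k=\lambda_k\zeta_k$ and $e_l''=-l^2e_l$. Let $u_{kl}$ be the coefficients of $u\in H:=L^2(X)$ in the basis $\zeta_k(x)e_l(t)$. The operator $L=\cA+\partial_{tt}$ multiplies $u_{kl}$ by $\lambda_{kl}:=\lambda_k-l^2$ and is taken on its maximal domain. Put
\begin{align*}
 E^\pm&:=\Big\{u\in H:\ u_{kl}=0\text{ unless }\pm\lambda_{kl}>0,\quad
   \|u\|_\pm^2:=\sum_{k,l}|\lambda_{kl}|u_{kl}^2<\infty\Big\},\\
 E^0&:=\Big\{z\in\ker L:\ \|z\|_0^p:=\int_X q|z|^p\,d(x,t)<\infty\Big\}.
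\end{align*}
Two further hypotheses link $L$ to the exponent and to the weight.
\begin{itemize}
\item[$(CE)_p$] Both $E^+$ and $E^-$ embed compactly in $L^p(X)$.
\item[$(CC)_q$] For some $C>0$, all $z\in\ker L$ satisfy $\int_X z^2\,d(x,t)\le C\int_X qz^2\,d(x,t)$.
\end{itemize}
Under these hypotheses the three spaces are complete, see Section~\ref{sec:H12}. In particular, the completion of $E^0$ taken in \cite{MW} is $E^0$ itself. We write the elements of $E:=E^+\oplus E^0\oplus E^-$ as $u=u^++u^0+u^-$ and set
\begin{equation}\label{eq:BQ}
 B(u,\varphi):=\skp{u^+}{\varphi^+}_+-\skp{u^-}{\varphi^-}_-,\qquad Q(u):=B(u,u).
\end{equation}

\begin{defn}
The \emph{weak solutions} of \eqref{eq:wave} are the critical points of
\[
 \Phi:E\to\R,\qquad \Phi(u)=\frac12Q(u)-\frac1p\int_X q|u|^p\,d(x,t).
\]
A nonzero weak solution is a \emph{ground state} if no other nonzero weak solution has a smaller value of $\Phi$.
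\end{defn}

We can now state the main theorem of \cite{MW}.

\begin{thm}[{\cite[Theorem 1.2]{MW}}]\label{thm:main}
Assume {\rm(A)}, $(CE)_p$ and $(CC)_q$, and let $q>0$ almost everywhere on a nonempty open subset of $X$. Then \eqref{eq:wave} has a ground state.
\end{thm}

Our proof consists in maximizing
\begin{equation}\label{eq:idea}
 \int_X qv\,L^{-1}(qv)\,d(x,t)\qquad\text{subject to}\qquad
 \int_X q|v|^{p'}\,d(x,t)\le1,\quad qv\perp E^0,
\end{equation}
where $p'=\frac{p}{p-1}$. Each hypothesis has one task. Condition $(CE)_p$ provides a maximizer. Condition $(CC)_q$ makes $E^0$ closed in $L^p(q\,d(x,t))$, so that the kernel component of the solution arises as a Lagrange multiplier. Conditions (A2), (A3) and the open set on which $q>0$ make the maximum $m$ positive. The ground state energy turns out to be $(\frac12-\frac1p)m^{-p/(p-2)}$.

The method also covers the more general form of the theorem in \cite{MW}. Let $f\in C(\R)$ and $F(r):=\int_0^rf$ satisfy:
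\begin{itemize}
\item[$(f_1)$] $f(r)/|r|$ increases strictly with $r$ and tends to $0$ as $r\to0$.
\item[$(f_2)$] $F(r)\ge c_0|r|^p$ and $|f(r)|\le C_0(1+|r|^{p-1})$ on $\R$, with constants $c_0,C_0>0$.
\end{itemize}
For the equation $Lu=qf(u)$, weak solutions and ground states are defined through $\Phi(u)=\frac12Q(u)-\int_XqF(u)\,d(x,t)$. The Nehari--Pankov set and the half space attached to $w\in E^+\setminus\{0\}$ are
\begin{align*}
 \cN&:=\{u\in E:\ u^+\ne0,\ \Phi'(u)=0\text{ on }\R u\oplus E^0\oplus E^-\},\\
 E_w&:=\{\tau w+y:\ \tau>0,\ y\in E^0\oplus E^-\}.
\end{align*}

\begin{thm}[{cf.\ \cite[Theorems 2.1 and 3.2]{MW}}]\label{thm:general}
Assume $(f_1)$, $(f_2)$ and the hypotheses of Theorem~\ref{thm:main}. Then $Lu=qf(u)$ has a ground state. All nonzero weak solutions lie in $\cN$, the ground states are exactly the minimizers of $\Phi$ on $\cN$, and
\begin{equation}\label{eq:minimax}
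 \min_{\cN}\Phi=\min_{w\in E^+\setminus\{0\}}\ \sup_{E_w}\Phi>0.
\end{equation}
\end{thm}

Two other parts of \cite{MW} are neither used nor revisited here: the axiomatic theory for potentials that need not be convex, and the verification of $(CE)_p$ and $(CC)_q$ on spheres and tori.

We end the introduction by relating the argument to earlier work. The proof in \cite{MW} continues the line of Pankov \cite{Pa}, Szulkin--Weth \cite{SW1,SW2} and Bartsch--Mederski \cite{BM}. It maximizes $\Phi$ on $E_w$ and then minimizes over $w$. When $q$ has zeros, the inner supremum can be infinite. One then has to show that it is finite on a nonempty open set of directions, that the maximizer exists, is unique and depends continuously on $w$ (including its kernel component), and that the reduced functional is differentiable. None of these steps occurs in our proof of Theorem~\ref{thm:main}. Its tools are the theorems of Riesz and Hahn--Banach, the compactness of adjoints, and weak compactness in $L^{p'}$.

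The dual method itself is classical. It comes from the work of Clarke and Ekeland \cite{CE}, and Brezis--Coron--Nirenberg \cite{BCN} used it to simplify Rabinowitz's theorem \cite{Ra} on the vibrating string. For powers, constrained dual problems like \eqref{eq:idea} with $q\equiv1$ appear in \cite[Chapter I.6]{St} and, for the Neumann Laplacian, in Salda\~na--Tavares \cite{ST}. It is pointed out in \cite{MW} that zeros of $q$ obstruct this approach in the unweighted space. Our weighted variable is equivalent to the variable $q^{1/p'}|u|^{p-2}u$ of Ev\'equoz--Weth \cite{EW} and Mandel--Scheider \cite{MS}, whose dual problems have no kernel constraint. In \cite{MS}, a positive direction for the dual form is found by applying the operator to a test function and cutting the result off where the weight is small. Such a cutoff would violate the constraint $qv\perp E^0$. The step we add is Lemma~\ref{lem:positive}, which finds a positive direction within the constraint by a density argument. The test function fed into it is the one of \cite[Section 3.6]{MW}.

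For Theorem~\ref{thm:general} we minimize the dual functional over its maxima along rays, as Ambrosetti--Mancini \cite{AM} did for Hamiltonian systems. The comparison of neighbouring rays is a standard device of the Nehari method, see \cite{SW2}. Lemma~\ref{lem:sup}, which is needed only for the second minimum in \eqref{eq:minimax}, condenses an argument from \cite[Section 2.1]{MW}.

\subsection{Organization of the paper}
Section~\ref{sec:abstract} solves the dual problem under three abstract conditions. Section~\ref{sec:wave} checks them for \eqref{eq:wave}, which finishes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:general} contains the additional arguments for Theorem~\ref{thm:general}.

\section{An abstract dual principle for ground states}\label{sec:abstract}

Let $\nu$ be a finite measure and $2<p<\infty$. We write $\|\cdot\|_r$ for the norm of $L^r(\nu)$ and $\skp{v}{h}:=\int vh\,d\nu$. Let $E=E^+\oplus E^0\oplus E^-$ be the direct sum of two Hilbert spaces $E^\pm$ and a Banach space $E^0$, with $\|u\|^2=\|u^+\|^2+\|u^0\|^2+\|u^-\|^2$. Define $B$ and $Q$ by \eqref{eq:BQ} and put $Y:=E^+\oplus E^-$. Finally, let $R:E\to L^p(\nu)$ be a bounded linear map, not necessarily injective, with the following properties.
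\begin{itemize}
\item[(H1)] The restriction of $R$ to $Y$ is compact.
\item[(H2)] $\|Rz\|_p=\|z\|$ for all $z\in E^0$.
\item[(H3)] There is $\phi\in Y$ with $Q(\phi)>0$ and $B(\phi,u)=0$ for all $u\in\ker R$.
\end{itemize}
In the application, $R$ restricts a function to the set $\{q>0\}$.

\begin{thm}\label{thm:abstract}
Under {\rm(H1)--(H3)}, the functional $\Phi(u)=\frac12Q(u)-\frac1p\|Ru\|_p^p$ has nonzero critical points, and one of them has least energy.
\end{thm}

We first invert the linear part and show that the resulting quadratic form takes a positive value. We then maximize this form.

\subsection{Preliminaries on the linear problem}
The dual variable ranges over the closed subspace
\[
 V:=\{v\in L^{p'}(\nu):\ \skp{v}{Rz}=0\text{ for all }z\in E^0\}.
\]
By (H2), $R(E^0)$ is closed in $L^p(\nu)$. The Hahn--Banach theorem therefore gives, for $h\in L^p(\nu)$,
\begin{equation}\label{eq:HB}
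 \skp{v}{h}=0\ \text{ for all }v\in V\qquad\Longrightarrow\qquad h\in R(E^0).
\end{equation}
By the Riesz theorem in $E^+$ and in $E^-$, the map $y\mapsto B(y,\cdot)$ is an isomorphism from $Y$ onto $Y^*$. Hence each $v\in V$ determines a unique $Kv\in Y$ with
\begin{equation}\label{eq:K}
 B(Kv,\varphi)=\skp{v}{R\varphi}\qquad\text{for all }\varphi\in E.
\end{equation}
Indeed, testing with $\varphi\in Y$ defines $Kv$, and both sides vanish for $\varphi\in E^0$. Up to the above isomorphism, $K:V\to Y$ is a restriction of the adjoint of $R|_Y$. So $K$ is compact by (H1).

\begin{lem}\label{lem:positive}
There is $v\in V$ with $Q(Kv)>0$.
\end{lem}

\begin{proof}
It suffices to show that the element $\phi$ from (H3) lies in the closure of $K(V)$. Consider a bounded functional on $Y$ that vanishes on $K(V)$, and write it as $B(\cdot,y)$ with $y\in Y$. By \eqref{eq:K}, $\skp{v}{Ry}=0$ for all $v\in V$. By \eqref{eq:HB}, $Ry=Rz$ for some $z\in E^0$. Now (H3) gives $B(\phi,y)=B(\phi,y-z)=0$. Thus every such functional vanishes at $\phi$, as required.
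\end{proof}

\subsection{Proof of Theorem~\ref{thm:abstract}}
The unit ball of $V$ is weakly sequentially compact and $K$ is compact. Hence
\[
 m:=\max\{Q(Kv):\ v\in V,\ \|v\|_{p'}\le1\}
\]
is attained at some $v$. Lemma~\ref{lem:positive} gives $m>0$, so $\|v\|_{p'}=1$. By homogeneity,
\begin{equation}\label{eq:sharp}
 Q(Kh)\le m\|h\|_{p'}^2\qquad\text{for all }h\in V,
\end{equation}
with equality at $h=v$. Differentiating at $v$ and using \eqref{eq:K}, we obtain
\[
 \skp{h}{\,m|v|^{p'-2}v-RKv}=0\qquad\text{for all }h\in V.
\]
By \eqref{eq:HB} there is $z\in E^0$ with $R(Kv+z)=m|v|^{p'-2}v$. Put
\[
 u_*:=s(Kv+z),\qquad s:=m^{-\frac{p-1}{p-2}}.
\]
Then $|Ru_*|^{p-2}Ru_*=(sm)^{p-1}v=sv$, and \eqref{eq:K} yields
\[
 B(u_*,\varphi)=\skp{sv}{R\varphi}=\skp{|Ru_*|^{p-2}Ru_*}{R\varphi}\qquad\text{for all }\varphi\in E.
\]
So $u_*$ is a critical point of $\Phi$, and $\|Ru_*\|_p=sm=m^{-1/(p-2)}>0$.

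Now let $u$ be any nonzero critical point and put $h:=|Ru|^{p-2}Ru$, so that $B(u,\varphi)=\skp{h}{R\varphi}$ for all $\varphi\in E$. Testing with $E^0$ shows $h\in V$, and testing with $Y$ shows $Kh=u^++u^-$. We have $Ru\neq0$, since otherwise $h=0$, hence $u\in E^0$, and hence $u=0$ by (H2). Taking $\varphi=u$ and using \eqref{eq:sharp}, we find
\[
 \|Ru\|_p^p=Q(u)=Q(Kh)\le m\|h\|_{p'}^2=m\|Ru\|_p^{2p-2}.
\]
Therefore $\|Ru\|_p\ge m^{-1/(p-2)}$, and
\[
 \Phi(u)=\Big(\frac12-\frac1p\Big)\|Ru\|_p^p\ \ge\ \Big(\frac12-\frac1p\Big)m^{-\frac{p}{p-2}}=\Phi(u_*).
\]
This proves the theorem. \qed

\begin{rem}
Given (H1) and (H2), condition (H3) is also necessary. If $u$ is a nonzero critical point, the last paragraph shows that (H3) holds with $\phi=u^++u^-$.
\end{rem}

\section{Ground states of generalized nonlinear wave equations}\label{sec:wave}

We deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:abstract}. Take $E$ as in the introduction, let $d\nu:=q\,d(x,t)$, and let $Ru$ be the class of $u$ modulo $\nu$-null sets. The two definitions of $\Phi$ then agree, and $Kv$ is the function denoted by $L^{-1}(qv)$ in \eqref{eq:idea}.

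\subsection{Verification of conditions (H1) and (H2)}\label{sec:H12}
By $(CE)_p$, the spaces $E^\pm$ embed continuously in $H$, so the nonzero $\lambda_{kl}$ stay away from $0$. Thus $E^\pm$ are weighted $\ell^2$-spaces, and in particular Hilbert spaces. Since $q$ is bounded, $(CE)_p$ also gives (H1).

Condition (H2) is the definition of $\|\cdot\|_0$, but we must check that $E^0$ is a Banach space. By $(CC)_q$ and H\"older's inequality, $\|z\|_H\le C'\|z\|_0$ on $E^0$. So $\|\cdot\|_0$ is a norm, and a Cauchy sequence in $E^0$ has both a limit $z\in\ker L$ in $H$ and a limit $h$ in $L^p(\nu)$. Either convergence implies convergence in $L^2(\nu)$, whence $z=h$ $\nu$-almost everywhere. Thus $z\in E^0$, and the sequence converges to $z$ in $E^0$.

\subsection{Verification of condition (H3)}
Choose nonempty open sets $U\subset M$ and $T\subset\bS^1$ with $q>0$ almost everywhere on $U\times T$, and an open ball $U'$ with $\overline{U'}\subset U$. Fix $\alpha\in C_c^\infty(T)$ with $\|\alpha\|_{L^2(\bS^1)}=1$. By (A2), some $w\in D(\cA)$ vanishes outside $U'$ and satisfies
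\[
 \|w\|_{L^2(M)}=1,\qquad \skp{\cA w}{w}_{L^2(M)}>\|\alpha'\|_{L^2(\bS^1)}^2.
\]
Define $\chi,\psi\in H$ by
\[
 \chi(x,t):=w(x)\alpha(t),\qquad \psi(x,t):=(\cA w)(x)\alpha(t)+w(x)\alpha''(t).
\]
Their coefficients satisfy $\psi_{kl}=\lambda_{kl}\chi_{kl}$, so $\sum|\lambda_{kl}|\chi_{kl}^2\le\|\psi\|_H\|\chi\|_H$. Hence the orthogonal projection $\phi$ of $\chi$ onto $(\ker L)^\perp$ belongs to $Y$. Parseval's identity gives
\[
 Q(\phi)=\skp{\psi}{\chi}_H=\skp{\cA w}{w}_{L^2(M)}-\|\alpha'\|_{L^2(\bS^1)}^2>0
\]
and $B(\phi,u)=\skp{\psi}{u}_H$ for all $u\in E$. By (A3), applied to $M\setminus\overline{U'}$, the function $\psi$ vanishes outside $U\times T$. If $Ru=0$, then $u$ vanishes almost everywhere on $U\times T$, and so $B(\phi,u)=0$. This is (H3), and Theorem~\ref{thm:main} is proved. \qed

\section{General nonlinearities and the minimax formula}\label{sec:general}

By Section~\ref{sec:wave}, it is enough to prove Theorem~\ref{thm:general} in the setting of Section~\ref{sec:abstract}, for the $C^1$-functional
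\[
 \Phi(u)=\frac12Q(u)-I(u),\qquad I(u):=\int F(Ru)\,d\nu.
\]
We assume (H1)--(H3), $(f_1)$ and $(f_2)$ throughout, and we keep $V$ and $K$.

\subsection{The dual functional}
By $(f_1)$, $f$ is strictly increasing with $f(0)=0$, so $f(r)r\ge F(r)\ge c_0|r|^p$. Thus $f$ is a homeomorphism of $\R$, and $g:=f^{-1}$ satisfies $|g(s)|\le C|s|^{p'-1}$. With $G(s):=\int_0^sg$, Young's inequality reads
\begin{equation}\label{eq:Young}
 rs\le F(r)+G(s),\qquad\text{with equality if }s=f(r).
\end{equation}
Since $F(r)\le C(1+|r|^p)$, it implies $G(s)\ge c_1|s|^{p'}-C$ for some $c_1>0$. Consequently $\Gamma(v):=\int G(v)\,d\nu$ is convex, coercive and of class $C^1$ on $L^{p'}(\nu)$, with $\Gamma'(v)h=\skp{h}{g(v)}$.

\begin{lem}\label{lem:ray}
Let $v\in L^{p'}(\nu)\setminus\{0\}$ and $a>0$. Then $\tau\mapsto\Gamma(\tau v)-\frac a2\tau^2$ has exactly one critical point in $(0,\infty)$. This point is a global maximum with positive value, and it depends continuously on $(v,a)$.
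\end{lem}

\begin{proof}
The function vanishes at $0$ and has derivative $\tau(\rho(\tau,v)-a)$, where
\[
 \rho(\tau,v):=\int\frac{g(\tau v)v}{\tau}\,d\nu
\]
is continuous in $(\tau,v)$. For $s\ne0$ and $r=g(\tau s)$ we have $g(\tau s)s/\tau=s^2r/f(r)$. By $(f_1)$, this quantity is positive, decreases strictly in $\tau$, and tends to $\infty$ as $\tau\to0$. The same is true of $\rho(\tau,v)$, by monotone convergence. Moreover, $\rho(\tau,v)\le C\tau^{p'-2}\|v\|_{p'}^{p'}\to0$ as $\tau\to\infty$. So the derivative has a single zero $\tau_0>0$, where its sign changes from positive to negative. Continuity of $\tau_0$ follows because, for $0<\eps<\tau_0$, the inequalities $\rho(\tau_0-\eps,v)>a>\rho(\tau_0+\eps,v)$ persist under small changes of $(v,a)$.
\end{proof}

Define $J\in C^1(V)$ and an open cone $V_+$ by
\[
 J(v):=\Gamma(v)-\frac12Q(Kv),\qquad V_+:=\{v\in V:\ Q(Kv)>0\}.
\]
The cone is nonempty by Lemma~\ref{lem:positive}. For $v\in V_+$ let $\tau(v)$ be the maximum point of $\tau\mapsto J(\tau v)$ given by Lemma~\ref{lem:ray}, and put
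\[
 c:=\inf_{v\in V_+}\ \max_{\tau>0}J(\tau v).
\]

\begin{prop}\label{prop:exist}
The number $c$ is positive, and it is a critical value of $\Phi$.
\end{prop}

\begin{proof}
Take a minimizing sequence $(v_n)$, scaled so that $Q(Kv_n)=1$. Then $\Gamma(v_n)=J(v_n)+\frac12\le c+\frac12+o(1)$, so a subsequence converges weakly to some $v\in V$. Compactness of $K$ gives $Q(Kv)=1$, and convexity of $\Gamma$ gives $J(\tau v)\le\liminf J(\tau v_n)\le c$ for all $\tau>0$. So $v$ attains the infimum, and $c>0$ by Lemma~\ref{lem:ray}. We rescale $v$ so that $\tau(v)=1$.

Let $h\in V$. As $\eps\to0^+$ we have $\tau_\eps:=\tau(v+\eps h)\to1$ and
\[
 J(\tau_\eps(v+\eps h))\ge c\ge J(\tau_\eps v).
\]
By the mean value theorem, $J'(\tau_\eps(v+\theta_\eps h))h\ge0$ for some $\theta_\eps\in(0,\eps)$. In the limit, $J'(v)h\ge0$. Since $h$ is arbitrary,
\[
 0=J'(v)h=\skp{h}{g(v)-RKv}\qquad\text{for all }h\in V.
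\]
By \eqref{eq:HB}, there is $z\in E^0$ such that $u:=Kv+z$ satisfies $Ru=g(v)$. Then $v=f(Ru)$, and \eqref{eq:K} says that $\Phi'(u)=0$. Finally, $Q(u)=Q(Kv)=\skp{v}{Ru}=I(u)+\Gamma(v)$ by \eqref{eq:Young}, so $\Phi(u)=J(v)=c$.
\end{proof}

\subsection{Comparison with the Nehari--Pankov set}

\begin{prop}\label{prop:compare}
Every $u\in\cN$ satisfies $\Phi(u)=\max_{E_{u^+}}\Phi\ge c$. If $\Phi(u)=c$, then $\Phi'(u)=0$.
\end{prop}

\begin{proof}
With $v:=f(Ru)$, the condition $u\in\cN$ gives
\begin{equation}\label{eq:NP}
 B(u,\varphi)=\skp{v}{R\varphi}\qquad\text{for all }\varphi\in\R u\oplus E^0\oplus E^-.
\end{equation}
Testing with $E^0$ shows $v\in V$, testing with $u^+$ shows $v\ne0$, and testing with $u$ shows $a:=Q(u)=\skp{v}{g(v)}>0$. For this pair $(v,a)$, the critical point in Lemma~\ref{lem:ray} is $\tau=1$. Together with the equality case of \eqref{eq:Young}, this yields
\begin{equation}\label{eq:raybound}
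 \Gamma(\tau v)-\frac a2\tau^2\le\Gamma(v)-\frac a2=\Phi(u)\qquad\text{for all }\tau>0.
\end{equation}
The elements of $E_{u^+}$ have the form $\tau u+y$ with $\tau>0$ and $y\in E^0\oplus E^-$. By \eqref{eq:Young}, \eqref{eq:NP}, \eqref{eq:raybound} and $Q(y)\le0$,
\begin{align*}
 \Phi(\tau u+y)&\le\frac12Q(\tau u+y)-\skp{\tau v}{R(\tau u+y)}+\Gamma(\tau v)\\
 &=\Gamma(\tau v)-\frac a2\tau^2+\frac12Q(y)\le\Phi(u).
\end{align*}
So $u$ maximizes $\Phi$ on $E_{u^+}$.

Next put $\eta:=Kv-u^+-u^-\in Y$. By \eqref{eq:K}, $B(\eta,\cdot)=-\Phi'(u)$. As $u\in\cN$, it follows that $\eta^-=0$ and $B(\eta,u)=0$. Hence $Q(Kv)=a+\|\eta\|^2$ and $v\in V_+$. Using \eqref{eq:raybound} with $\tau=\tau(v)$, we arrive at
\[
 c\le J(\tau v)=\Gamma(\tau v)-\frac a2\tau^2-\frac{\tau^2}2\|\eta\|^2\le\Phi(u)-\frac{\tau^2}2\|\eta\|^2.
\]
Thus $\Phi(u)\ge c$, and equality forces $\eta=0$, that is, $\Phi'(u)=0$.
\end{proof}

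\begin{lem}\label{lem:sup}
If $w\in E^+\setminus\{0\}$ and $\sup_{E_w}\Phi<\infty$, then $E_w$ meets $\cN$.
\end{lem}

\begin{proof}
We may assume $\|w\|=1$. For each $\eps>0$ we have $F(r)\le\eps r^2+C_\eps|r|^p$, so $\Phi(\tau w)>0$ for small $\tau>0$. Let $(u_n)$ be a maximizing sequence in $E_w$ with $\Phi(u_n)>0$, and write $u_n^+=\tau_nw$. Then
\[
 \|u_n^-\|\le\tau_n,\qquad 2c_0\|Ru_n\|_p^p\le\tau_n^2.
\]
By (H2), $E$ is reflexive and $\|u_n^0\|\le\|Ru_n\|_p+\|R(u_n^++u_n^-)\|_p\le C(1+\tau_n)$.

Suppose that $\tau_n\to\infty$ along a subsequence. Along a further subsequence, $u_n/\tau_n$ then has a weak limit $y$ with $y^+=w$, $\|y^-\|\le1$ and $Ry=0$. For $\tau>0$ we get $w+\tau y\in E_w$ and
\[
 \Phi(w+\tau y)=\Phi(w)+\tau+\frac{\tau^2}{2}Q(y)\ge\Phi(w)+\tau,
\]
which contradicts $\sup_{E_w}\Phi<\infty$.

Hence $(u_n)$ is bounded. Along a subsequence, $u_n\rightharpoonup u$ and $u_n^+\to u^+\in[0,\infty)w$. The functional $u\mapsto\frac12\|u^-\|^2+I(u)$ is convex and continuous, so $\Phi(u)\ge\sup_{E_w}\Phi>0$. In particular $u^+\ne0$. Thus $u$ maximizes $\Phi$ on $E_w$, which is open in $\R u\oplus E^0\oplus E^-$, and so $u\in\cN$.
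\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:general}}
Let $u$ be a critical point of $\Phi$ with $u^+=0$. Then
\[
 -\|u^-\|^2=\skp{f(Ru)}{Ru}\ge c_0\|Ru\|_p^p,
\]
so $u^-=0$ and $Ru=0$, and (H2) gives $u=0$. Hence all nonzero critical points lie in $\cN$. This includes the critical point $u_*$ with $\Phi(u_*)=c>0$ from Proposition~\ref{prop:exist}. By Proposition~\ref{prop:compare}, $\min_{\cN}\Phi=c$, the solution $u_*$ is a ground state, and the ground states are exactly the minimizers on $\cN$.

Lemma~\ref{lem:sup} and Proposition~\ref{prop:compare} give $\sup_{E_w}\Phi\ge c$ for every $w\in E^+\setminus\{0\}$, with equality for $w=u_*^+$. This proves \eqref{eq:minimax}. \qed

\begin{thebibliography}{99}

\bibitem{AM} A.~Ambrosetti and G.~Mancini, Solutions of minimal period for a class of convex Hamiltonian systems, \emph{Math. Ann.} 255 (1981), 405--421.

\bibitem{BM} T.~Bartsch and J.~Mederski, Nonlinear time-harmonic Maxwell equations in domains, \emph{J. Fixed Point Theory Appl.} 19 (2017), 959--986.

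\bibitem{BCN} H.~Brezis, J.-M.~Coron and L.~Nirenberg, Free vibrations for a nonlinear wave equation and a theorem of P.~Rabinowitz, \emph{Comm. Pure Appl. Math.} 33 (1980), 667--684.

\bibitem{CE} F.~H.~Clarke and I.~Ekeland, Hamiltonian trajectories having prescribed minimal period, \emph{Comm. Pure Appl. Math.} 33 (1980), 103--116.

\bibitem{EW} G.~Ev\'equoz and T.~Weth, Dual variational methods and nonvanishing for the nonlinear Helmholtz equation, \emph{Adv. Math.} 280 (2015), 690--728.

\bibitem{MS} R.~Mandel and D.~Scheider, Variational methods for breather solutions of nonlinear wave equations, \emph{Nonlinearity} 34 (2021), 3618--3640.

\bibitem{MW} R.~Mandel and T.~Weth, Ground state solutions to generalized nonlinear wave equations with infinite-dimensional kernel, arXiv:2510.22544 (2025).

\bibitem{Pa} A.~Pankov, Periodic nonlinear Schr\"odinger equation with application to photonic crystals, \emph{Milan J. Math.} 73 (2005), 259--287.

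\bibitem{Ra} P.~H.~Rabinowitz, Free vibrations for a semilinear wave equation, \emph{Comm. Pure Appl. Math.} 31 (1978), 31--68.

\bibitem{ST} A.~Salda\~na and H.~Tavares, On the least-energy solutions of the pure Neumann Lane--Emden equation, arXiv:2101.07707 (2021).

\bibitem{St} M.~Struwe, \emph{Variational Methods}, 4th ed., Springer, Berlin, 2008.

\bibitem{SW1} A.~Szulkin and T.~Weth, Ground state solutions for some indefinite variational problems, \emph{J. Funct. Anal.} 257 (2009), 3802--3822.

\bibitem{SW2} A.~Szulkin and T.~Weth, The method of Nehari manifold, in: \emph{Handbook of Nonconvex Analysis and Applications}, International Press, Somerville, MA, 2010, 597--632.

\end{thebibliography}

\end{document}
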